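# A short proof of the covariance formula for almost-primes in $\mathbb F_q[T]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rodgers's formula for the covariance of almost-primes in short intervals of $\mathbb F_q[T]$. Parseval's identity and a partial fraction expansion reduce the formula to an equidistribution statement. Earlier proofs quote that statement from Katz; we prove it from general theorems on $\ell$-adic sheaves. We also show that the formula as originally stated fails at the end of its range in characteristics 2 and 5, and we find the correct limits there.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $\mathcal M_n$ be the set of monic polynomials of degree $n$ in $\mathbb F_q[T]$. Fix $j,k,n\ge1$ and put
$$\Lambda_j(f)=\sum_{g\mid f,\ g\text{ monic}}\mu(g)\deg^j(f/g),\qquad c_j(d)=d^j-(d-1)^j,\qquad C(M)=\sum_{d=1}^M c_j(d)c_k(d).$$
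For $f\in\mathcal M_n$ and $0\le h<n$, put
$$\widetilde\Lambda_j(f)=\Lambda_j(f)-c_j(n),\qquad \widetilde\Psi_j(f;h)=\sum_{\deg(g-f)\le h}\widetilde\Lambda_j(g),$$
$$V(q)=q^{-n-h-1}\sum_{f\in\mathcal M_n}\widetilde\Psi_j(f;h)\widetilde\Psi_k(f;h).$$

**Theorem 1.** *As $q\to\infty$ through prime powers,*
$$q^{-n}\sum_{f\in\mathcal M_n}\Lambda_j(f)\Lambda_k(f)\to C(n),\qquad q^{-n}\sum_{f\in\mathcal M_n}\widetilde\Lambda_j(f)\widetilde\Lambda_k(f)\to C(n-1).\tag{1}$$
*Let $0\le h\le n-4$, and if $h=n-4$ assume $p\ne2,5$. Then*
$$V(q)=C(n-h-2)+O_{j,k,n}(q^{-1/2}).\tag{2}$$

This is the main theorem of Rodgers [R1], with an error term. The 2013 preprint asserts the limit in (2) with no condition on $p$, but **the condition is necessary**. For example, if $j=k=1$, $n=4$ and $h=0$, then $V(2^r)\to3$, whereas $C(2)=2$. Theorem 6 gives the limit in all the excluded cases, so every case of the original statement is settled here.

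### Previous proofs

Keating and Rudnick [KR] proved the case $j=k=1$. Rodgers [R1] proves the general case in three stages. He reduces it in five steps to Dirichlet characters modulo $T^{n-h}$, quotes Katz's equidistribution theorem [K1], and evaluates a unitary integral using Schur functions. He later treated all factorization functions for $h\le n-5$, with error $O(q^{-1/2})$, using characters of the symmetric group and again Katz's theorem [R2]. Hast and Matei [HM] avoid Katz's theorem but obtain only an upper bound.

Katz's theorem, which has the same exceptions at $p=2,5$, is the deep part of these proofs. It occupies a separate paper built on the structure theory of Witt vectors. Sawin's generalization [S] gives another proof in fixed characteristic, in the range corresponding to $h\le n-5$. That proof uses the classification of finite simple groups.

### What is new

1. If Katz's theorem is granted, as in [R1, R2], then §3 is the whole proof of the limit in (2). It needs no Schur functions, symmetric group characters or ratio theorem, and no separate treatment of polynomials divisible by $T$.
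2. We do not assume Katz's theorem. In §4 the family of characters comes from the substitution $a(T)\mapsto a(xT)$. Allowing redundant parameters removes the need for Witt vector structure theory. Finite monodromy is excluded by a single sum of $p$ roots of unity. No classification theorem or previously computed monodromy group is used.
3. We work in one characteristic at a time and track no constants. Uniformity in $p$ and the error term then follow formally (§5).
4. The excluded cases are determined in §6, which is not needed for Theorem 1.

Several ideas are borrowed. The generating function in §2 is Rodgers's. The characters in §3 are those of Hayes [H], as used in [GS]. The Vandermonde manipulation in Lemma 2 is familiar from Macdonald's operators [M, VI.3]. The plan of §4 is Katz's. Its fourth moment step is Larsen's alternative [K2], which we prove in the form needed, and non-integrality is a standard obstruction to finite monodromy [K3, §8.14].

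Like the earlier proofs, ours rests on the general theorems of Weil and Deligne. Each cited result is stated where it is used.

## 2. Proof of (1)

Put $\lambda_z(f)=\sum_{g\mid f}\mu(g)z^{\deg(f/g)}$. Let $D_j$ be the linear functional on polynomials in $z$ that sends $z^d$ to $d^j$. Then $\Lambda_j=D_j\lambda_z$. Also put
$$K_M(z,w)=\sum_{d=1}^M(z^d-z^{d-1})(w^d-w^{d-1}).$$
Applying $D_j$ in $z$ and $D_k$ in $w$ turns $K_M$ into $C(M)$.

For squarefree $f$ we have $\lambda_z(f)=\prod_{P\mid f}(z^{\deg P}-1)$. There are $\pi_d\sim q^d/d$ monic primes of degree $d$. Hence, coefficient by coefficient as $q\to\infty$,
$$\sum_{f\text{ monic, squarefree}}\lambda_z(f)\lambda_w(f)(u/q)^{\deg f}=\prod_{d\ge1}\Big(1+(z^d-1)(w^d-1)\frac{u^d}{q^d}\Big)^{\pi_d}$$
tends to
$$\exp\sum_{d\ge1}(z^d-1)(w^d-1)\frac{u^d}{d}=\frac{(1-zu)(1-wu)}{(1-u)(1-zwu)}=1+\sum_{M\ge1}K_M(z,w)u^M.$$
At most a proportion $1/q$ of $\mathcal M_n$ is not squarefree, and the coefficients of $\lambda_z(f)$ are bounded by $2^n$ on $\mathcal M_n$. This gives the first limit.

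Since $\sum_{f\text{ monic}}\lambda_z(f)u^{\deg f}=(1-qu)/(1-qzu)$, the mean of $\lambda_z$ on $\mathcal M_n$ is $z^n-z^{n-1}$. So the mean of $\Lambda_j$ is $c_j(n)$, and the second limit follows from the first. ∎

## 3. Short intervals and a unitary integral

Put $m=n-h-1\ge3$ and $N=m-1$. Let $G$ be the commutative algebraic group over $\mathbb F_p$ of polynomials $1+b_1T+\dots+b_mT^m$, multiplied modulo $T^{m+1}$. For monic $f$, let
$$f^*=T^{\deg f}f(1/T)=\prod_{f(x)=0}(1-xT)\in G(\mathbb F_q),$$
where roots are counted with multiplicity. The map $f\mapsto f^*$ is multiplicative. It maps $\mathcal M_n$ onto $G(\mathbb F_q)$, and its fibres there are exactly the short intervals.

A character $\chi$ of $G(\mathbb F_q)$ is *primitive* if it is nontrivial on $1+\mathbb F_qT^m$. A proportion $1-1/q$ of the $q^m$ characters are primitive. We write $\mathbb E$ for the average over these.

Weil's Riemann hypothesis and the functional equation (see [W] and [GS, §2.1]) give, for $\chi\ne1$,
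$$L(u,\chi):=\sum_{f\text{ monic}}\chi(f^*)u^{\deg f}=\prod_{i=1}^N(1-\sqrt q\,\theta_iu),\qquad|\theta_i|\le1,$$
with all $|\theta_i|=1$ if $\chi$ is primitive. Write $\theta_\chi=(\theta_1,\dots,\theta_N)$.

Define symmetric polynomials in $x=(x_1,\dots,x_N)$, homogeneous of degree $n$, by
$$H_z(x)=[u^n]\prod_{i=1}^N\frac{1-zx_iu}{1-x_iu},\qquad A_j=D_jH_z.$$
Put $\Phi(x)=A_j(x)A_k(x^{-1})$. Since $\sum_f\lambda_z(f)\chi(f^*)u^{\deg f}=L(zu,\chi)/L(u,\chi)$, we have
$$\sum_{f\in\mathcal M_n}\widetilde\Lambda_j(f)\chi(f^*)=q^{n/2}A_j(\theta_\chi)\qquad(\chi\ne1).$$
For $\chi=1$ the left side is zero. Parseval's identity on $G(\mathbb F_q)$ now gives
$$V(q)=q^{-m}\sum_{\chi\ne1}A_j(\theta_\chi)\overline{A_k(\theta_\chi)}=\mathbb E\,\Phi(\theta_\chi)+O(1/q).\tag{3}$$

We regard a symmetric function as a function on $U(N)$ through the eigenvalues, and integrate against Haar probability measure.

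**Lemma 2.** $\int_{U(N)}\Phi=C(N)$.

*Proof.* Let $\Delta(x)=\prod_{i<l}(x_i-x_l)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\prod_l x_{\sigma(l)}^{N-l}$. Partial fractions in $u$ give
$$H_z(x)=(1-z)\sum_i x_i^n\prod_{l\ne i}\frac{x_i-zx_l}{x_i-x_l}=(1-z)\sum_ix_i^n\,\frac{z^{N-1}\Delta(x_1,\dots,x_i/z,\dots,x_N)}{\Delta(x)}.$$
Expanding the numerator, we get
$$\Delta(x)H_z(x)=\sum_{d=1}^N(z^{d-1}-z^d)\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,x_{\sigma(d)}^n\prod_lx_{\sigma(l)}^{N-l}.$$
These $N\cdot N!$ monomials are distinct. Indeed $n\ge N$, so each has exactly one exponent that is at least $N$, and this exponent determines $d$. The monomial then determines $\sigma$.

Distinct monomials are orthonormal on the unit torus. By Weyl's integration formula, for real $z,w$,
$$\int_{U(N)}H_z\overline{H_w}=\frac1{N!}\int_{|x_i|=1}\Delta H_z\,\overline{\Delta H_w}=K_N(z,w).$$
Apply $D_j$ and $D_k$. ∎

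## 4. Equidistribution in a fixed characteristic

**Proposition 3.** *Fix $p$ and $m\ge3$ with $(m,p)\ne(3,2),(3,5)$. For every symmetric Laurent polynomial $F(x_1,\dots,x_N)$ that is homogeneous of degree $0$,*
$$\mathbb E\,F(\theta_\chi)\to\int_{U(N)}F\qquad\text{as }q=p^r\to\infty.$$

The proof uses two elementary facts about the quantities
$$S(\chi)=\sum_{x\in\mathbb F_q}\chi(1-xT)=-\sqrt q\sum_i\theta_i\quad(\chi\neq1),\qquad y(\chi)=|S(\chi)|^2/q.$$

### 4.1. Two elementary facts

Let $1\le s\le m$. Two products of $s$ factors $1-xT$ are equal in $G(\mathbb F_q)$ only if the factors agree up to order. By orthogonality, the average of $|S|^{2s}$ over all characters is therefore $s!\,q^s+O(q^{s-1})$. The trivial character has $S=q$, and the other imprimitive characters have $y\le N^2$. Removing these gives the first fact:
$$\mathbb E\,y^s=s!-q^{s-m}+O(1/q)\qquad(1\le s\le m).\tag{4}$$
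This holds for every $p$. The second fact is where the hypothesis on $(m,p)$ enters.

**Lemma 4.** *Under the hypotheses of Proposition 3, there is a primitive character $\psi_0$ of $G(\mathbb F_p)$ such that $y(\psi_0)$ is not an algebraic integer.*

*Proof.* All character values are powers of a primitive $p^m$-th root of unity $\xi$. The ring $\mathbb Z[\xi]$ has a single prime above $p$. Its valuation $v$, normalized by $v(p)=1$, is therefore invariant under complex conjugation. So it suffices to find a primitive $\psi_0$ with $v(S(\psi_0))<1/2$.

*Case $p\le m$.* Let $d=p$ if $p$ is odd and $d=4$ if $p=2$. Let $\omega=\xi^{p^m/d}$, so that $v(1-\omega)\le1/2$.

Since $d\le m$, we have $(1-T)^d=1-T^d\ne1$ in $G(\mathbb F_p)$. The characters that are trivial on this element form a proper subgroup, and so do the imprimitive characters. No group is a union of two proper subgroups, so some $\psi_0$ lies in neither.

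The ring $\mathbb Z[\xi]$ is free over $\mathbb Z[\omega]$ with basis $\xi^i$, $0\le i<p^m/d$. The coordinate of $S(\psi_0)$ at the basis element $1$ is the sum of those terms $\psi_0(1-xT)$ that are powers of $\omega$. These include the term $x=0$ but not the term $x=1$, so their number is prime to $p$. Hence $1-\omega$ does not divide this coordinate, and so does not divide $S(\psi_0)$. Thus $v(S(\psi_0))<v(1-\omega)\le1/2$.

*Case $p>m$.* Write $p-1=(t-1)m+s$ with $1\le s\le m$. Then $t<(p-1)/2$. Indeed $t\le(p+1)/3$, which suffices for $p\ge7$, and $t=1$ in the remaining case $(m,p)=(4,5)$.

Let $g(x)=x^m+x^s$, let $\zeta$ be a primitive $p$-th root of unity, and set
$$\psi_0(f^*)=\zeta^{\sum_{f(x)=0}g(x)}.$$
By Newton's identities this is a character of $G(\mathbb F_p)$. Its value at $1+T^m$ is $\zeta^{-m}$ or $\zeta^{-2m}$, so it is primitive. By the binomial theorem,
$$S(\psi_0)=\sum_{i\ge0}(\zeta-1)^i\sum_{x=0}^{p-1}\binom{g(x)}{i}.$$
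The sum over $\mathbb F_p$ of a polynomial of degree less than $2(p-1)$ is minus its coefficient of $x^{p-1}$. Here $(t-1)m<p-1$ and $tm<2(p-1)$. So modulo $p$, the inner sum is $0$ for $i<t$. For $i=t$ it is $-t/t!$ if $s<m$ and $-2^t/t!$ if $s=m$, and both are nonzero. Since $v(\zeta-1)=1/(p-1)$, we get $v(S(\psi_0))=t/(p-1)<1/2$. ∎

### 4.2. General results on sheaves

Fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\mathrm{Nm}:G(\mathbb F_q)\to G(\mathbb F_p)$ be the product of the Galois conjugates. In (B) and (C), $U$ is any smooth, geometrically connected variety over $\mathbb F_p$.

**(A) Lang's construction** [D1, §1]. For each character $\psi$ of $G(\mathbb F_p)$ there is a rank one lisse sheaf $\mathcal L_\psi$ on $G$ on which Frobenius at $b\in G(\mathbb F_q)$ acts by $\psi(\mathrm{Nm}\,b)$. This holds for any connected commutative algebraic group.

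**(B) Families of constant degree** [L, 2.1.1–2.1.2]. Let $\mathcal L$ be a rank one lisse sheaf on $U\times\mathbb A^1$. Suppose that, for every point $a$ of $U$ over a finite field, the $L$-function of $\mathcal L$ on $\{a\}\times\mathbb A^1$ is a polynomial of the same degree $N\geq 1$. Then $R^1\mathrm{pr}_!\mathcal L$ is lisse of rank $N$, and that $L$-function equals $\det(1-u\,\mathrm{Frob}_a)$ on it.

(By the Grothendieck–Ogg–Shafarevich formula, each fibre has Swan conductor $N+1$ at infinity. So only $H^1_c$ is nonzero, and Deligne's theorem on constant Swan conductors applies.)

**(C) Deligne's theorem** [D2, 3.3.4 and 3.4.1(iii)], combined with the trace formula. Let $W$ be a lisse sheaf on $U$ that is pure of weight $0$. Then $W$ is semisimple as a representation of the geometric fundamental group $\pi_1^{\rm geom}$. If $\varphi$ is Frobenius at a point of $U(\mathbb F_p)$, then as $r\to\infty$,
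$$\frac1{|U(\mathbb F_{p^r})|}\sum_{a\in U(\mathbb F_{p^r})}\operatorname{tr}(\mathrm{Frob}_a\mid W)=\operatorname{tr}\big(\varphi^r\mid W^{\pi_1^{\rm geom}}\big)+o(1).$$

We also use an observation from linear algebra.

**(D)** If $\sum_ie_i\beta_i^r\to0$ as $r\to\infty$, where the finitely many $\beta_i$ are distinct and all $e_i\neq0$, then all $|\beta_i|<1$. Indeed, inverting a Vandermonde matrix writes each $e_i\beta_i^r$ as a fixed combination of consecutive terms of the sequence.

### 4.3. The family of characters

**Lemma 5.** *There are a nonempty open subset $U$ of an affine space over $\mathbb F_p$, a lisse sheaf $\mathcal F$ of rank $N$ on $U$, and maps $a\mapsto\chi_a$ from $U(\mathbb F_q)$ to the primitive characters of $G(\mathbb F_q)$, such that*
$$\det(1-u\,\mathrm{Frob}_a\mid\mathcal F)=L(u,\chi_a).$$
*If $q=p$ or $q>m^2$, the map $a\mapsto\chi_a$ is onto and its fibres have equal size.*

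*Proof.* For $a$ and $b=f^*$ in $G(\mathbb F_q)$, put
$$a\star b=\prod_{f(x)=0}a(xT)\in G(\mathbb F_q).$$
The coefficient of $T^i$ is symmetric and homogeneous of degree $i$ in the roots. It is therefore a universal polynomial in the coefficients of $a$ and $b$, of weight $i$ in $b$ when $b_l$ has weight $l$. So $a\star b$ is well defined and multiplicative in each variable, and
$$(1-tT)\star b=b(tT),\qquad a\star(1+cT^m)=1+cR(a)T^m\tag{5}$$
for a fixed polynomial $R$ over $\mathbb F_p$.

Take one copy of $G$ for each character $\psi$ of $G(\mathbb F_p)$. Their product $Y$ is an affine space. For $a=(a_\psi)\in Y(\mathbb F_q)$, define
$$\chi_a(b)=\prod_\psi\psi\big(\mathrm{Nm}(a_\psi\star b)\big).$$
Then $a\mapsto\chi_a$ is a homomorphism from $Y(\mathbb F_q)$ to the character group of $G(\mathbb F_q)$.

*Surjectivity.* By (5), the image contains every character $b\mapsto\psi(\mathrm{Nm}\,b(tT))$ with $t\in\mathbb F_q$. For $q=p$ these are all the characters. Let $q>m^2$, and suppose the image is a proper subgroup. Then it annihilates some $b=1+cT^i+\cdots$ with $c\ne0$ and $1\le i\le m$. So $\mathrm{Nm}\,b(tT)=1$, and hence $\operatorname{Tr}(ct^i)=0$, for all $t\in\mathbb F_q$. Here $\operatorname{Tr}$ is the trace to $\mathbb F_p$. But the $\mathbb F_p$-span of the $i$-th powers is a subfield with at least $q/m>\sqrt q$ elements, so it is $\mathbb F_q$. This forces $c=0$, a contradiction.

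*Primitivity.* Let $\zeta$ be a primitive $p$-th root of unity, and write $\psi(1+T^m)=\zeta^{\gamma_\psi}$. Put $Q(a)=\sum_\psi\gamma_\psi R(a_\psi)$. By (5), $\chi_a(1+cT^m)=\zeta^{\operatorname{Tr}(cQ(a))}$. So $\chi_a$ is primitive exactly on the open set $U=\{Q\ne0\}$, which is nonempty by surjectivity.

*The sheaf.* On $U\times\mathbb A^1$, let $\mathcal L$ be the tensor product over $\psi$ of the pullbacks of $\mathcal L_\psi$ by $(a,x)\mapsto a_\psi(xT)$. If $x$ is a root of a prime $P\in\mathbb F_q[T]$, the norm of $a_\psi(xT)$ from $\mathbb F_q(x)$ to $\mathbb F_q$ is $a_\psi\star P^*$. So on the fibre over $a$, Frobenius at $P$ acts by $\chi_a(P^*)$. The $L$-function of this fibre is thus $L(u,\chi_a)$, which has degree $N$. Apply (B). ∎

### 4.4. Proof of Proposition 3

The sheaf $\mathcal F$ gives a homomorphism $\pi_1(U)\to PGL_N(\mathbb C)$. Let $\Gamma$ be the Zariski closure of the image of $\pi_1^{\rm geom}$. Choose $a\in U(\mathbb F_p)$ with $\chi_a=\psi_0$, the character of Lemma 4, and let $\varphi$ be the image of $\mathrm{Frob}_a$. Then $\varphi$ normalizes $\Gamma$.

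Every algebraic representation $W$ of $PGL_N$ gives a lisse sheaf on $U$. Its Frobenius eigenvalues are products of ratios $\theta_i/\theta_l$, so it is pure of weight $0$. By Lemma 5 and (C), $W$ is semisimple under $\Gamma$ and
$$\mathbb E\operatorname{tr}(\theta_\chi\mid W)=\operatorname{tr}(\varphi^r\mid W^\Gamma)+o(1)\qquad(q=p^r\to\infty).\tag{6}$$

Take $W=\operatorname{End}(\mathfrak{sl}_N)$, on which $\theta_\chi$ has trace $(y-1)^2$. By (4), the left side of (6) tends to $2-2+1=1$. The eigenvalues of $\varphi$ on $W$ have modulus $1$. Applying (D) to $\operatorname{tr}(\varphi^r\mid W^\Gamma)-1^r$ therefore gives $\dim W^\Gamma=1$. Thus $\mathfrak{sl}_N$ is irreducible under $\Gamma$. The Lie algebra of $\Gamma$ is a subrepresentation of it, so either $\Gamma$ is finite or $\Gamma=PGL_N$.

Suppose $\Gamma$ is finite. Then some positive power of $\varphi$ commutes with $\Gamma$, and by Schur's lemma it acts on $\mathfrak{sl}_N$ as a scalar. The eigenvalues of $\varphi$ on $\mathfrak{sl}_N$ are the ratios $\theta_i/\theta_l$ attached to $\psi_0$, and they include $1$. So all these ratios are roots of unity. Then $y(\psi_0)=\sum_{i,l}\theta_i/\theta_l$ is an algebraic integer, contrary to Lemma 4.

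Hence $\Gamma=PGL_N$, and in particular $\varphi\in\Gamma$. Now (6) gives, for every $W$,
$$\mathbb E\operatorname{tr}(\theta_\chi\mid W)\to\dim W^{PGL_N}=\int_{U(N)}\operatorname{tr}(g\mid W)\,dg.$$
The characters of representations of $PGL_N$ span the symmetric Laurent polynomials that are homogeneous of degree $0$. ∎

## 5. Uniformity in $p$, and proof of (2)

By (3), Lemma 2 and Proposition 3, $V(p^r)\to C(N)$ for each prime $p$ allowed in Theorem 1. To make this uniform we use one more general result.

**(E) Bombieri's degree bound** [B] **and Deligne's weights** [D2, 3.3.4]. Let $X$ be an affine scheme of finite type over $\mathbb Z$. For each $p$ there is an expression $|X(\mathbb F_{p^r})|=\sum_i\pm\beta_i^r$, valid for all $r\ge1$. Each $|\beta_i|$ is an integer power of $\sqrt p$, and the number of terms is bounded independently of $p$.

Expanding the definition of $V$ gives
$$q^n\big(V(q)-C(N)\big)=\sum_{\substack{f,g\in\mathcal M_n\\ f^*=g^*}}\Lambda_j(f)\Lambda_k(g)-c_j(n)c_k(n)q^{n+h+1}-C(N)q^n.\tag{7}$$
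Expanding $\mu$, the convolution inverse of $1$, as a geometric series gives
$$\Lambda_j(f)=\sum_{s\ge0}(-1)^s\sum_{f=f_0f_1\cdots f_s}(\deg f_0)^j,$$
where the $f_i$ are monic of positive degree. Once the degrees of the factors of $f$ and $g$ are fixed, the condition $f^*=g^*$ is a system of polynomial equations over $\mathbb Z$ in the coefficients of the factors. So (7) is a fixed integer combination of point counts of affine schemes over $\mathbb Z$.

By (E), for $q=p^r$ the quantity (7) equals $\sum_ie_i\beta_i^r$, where the $\beta_i$ are distinct, the $e_i$ are nonzero integers, and $\sum|e_i|\le B$ with $B$ independent of $p$. For each allowed $p$ this sum is $o(p^{nr})$. By (D), every $|\beta_i|<p^n$, and so $|\beta_i|\le p^{n-1/2}$. Therefore
$$|V(q)-C(N)|\le Bq^{-1/2}.$$
This completes the proof of Theorem 1. ∎

## 6. The excluded cases

Let $h=n-4$, so that $m=3$ and $N=2$.

**Theorem 6.** *Let $p=2$ or $5$. As $r\to\infty$, $V(p^r)$ tends to the mean of $\Phi(e^{i\alpha},1)$, where $\alpha$ is the angle of a uniformly random rotational symmetry of the cube if $p=2$, and of the icosahedron if $p=5$.*

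*Proof.* The function $\Phi(\theta_\chi)$ is a polynomial in $y=2+\theta_1/\theta_2+\theta_2/\theta_1$. By (3), it suffices to show that the limiting distribution of $y$ is that of $2+2\cos\alpha$. By (4), the first three moments of $y$ tend to $1,2,5$. We show that $y$ takes so few values that these moments determine the distribution.

*The case $p=2$.* For primitive $\chi$ we have $\chi(1+bT^2+cT^3)=(-1)^{\operatorname{Tr}(\beta b+\gamma c)}$ with $\gamma\ne0$. Put $\eta(x)=\chi(1+xT)$. Then
$$\frac{\eta(x)\eta(t)}{\eta(x+t)}=\chi\big(1+xtT^2+xt(x+t)T^3\big)=(-1)^{\operatorname{Tr}(x^2J(t))},\qquad J(t)=(\beta t+\gamma t^2)^2+\gamma t.$$
The map $J$ is additive, its kernel has at most $4$ elements, and $\eta$ restricts to a character of this kernel. Hence
$$y=\frac1q\sum_{x,t}\eta(x+t)\overline{\eta(x)}=\sum_{t\in\ker J}\eta(t)\in\{0,1,2,4\}.$$
The moments force the limiting probabilities $\frac9{24},\frac8{24},\frac6{24},\frac1{24}$. These are the proportions of rotations of the cube through $180^\circ,120^\circ,90^\circ,0^\circ$.

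*The case $p=5$.* By Newton's identities, a primitive character satisfies $\chi(1-xT)=\zeta^{\operatorname{Tr}g(x)}$ for a cubic $g$, where $\zeta$ is a primitive fifth root of unity. After translating $x$, we have $y=Z^2/q$ with $Z=\sum_x\zeta^{\operatorname{Tr}(ax^3+bx)}$. The number $Z$ is real, so it lies in $\mathbb Z[\tau]$, where $\tau=(1+\sqrt5)/2$. For a nonsquare $\nu\in\mathbb F_q$,
$$2Z=\sum_t\zeta^{\operatorname{Tr}(at^6+bt^2)}+\sum_t\zeta^{\operatorname{Tr}(a\nu^3t^6+b\nu t^2)}.$$
Since $t^6=t\cdot t^5$, both exponents are quadratic forms over $\mathbb F_5$ in $r$ variables. Diagonalizing them shows that both sums are divisible by $(\sqrt5)^r$. Hence $Z/\sqrt q\in\mathbb Z[\tau]$.

The Galois conjugate of $y(\chi)$ is $y(\chi^2)$, and both are at most $4$. So $Z/\sqrt q$ and its conjugate lie in $[-2,2]$, which leaves only the values $0,\pm1,\pm2,\pm\tau^{\pm1}$. Thus
$$y\in\{0,1,4,\tau^2,\tau^{-2}\},$$
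and $\chi\mapsto\chi^2$ shows that the last two values are equally likely. The moments force the limiting probabilities $\frac{15}{60},\frac{20}{60},\frac1{60},\frac{12}{60},\frac{12}{60}$. These are the proportions of rotations of the icosahedron through $180^\circ,120^\circ,0^\circ,72^\circ,144^\circ$. ∎

For $j=k=1$ we have $A_1=-(x_1^n+x_2^n)$, so $\Phi(e^{i\alpha},1)=2+2\cos n\alpha$. Its mean is $3$ both for $(p,n)=(2,4)$ and for $(p,n)=(5,6)$, whereas $C(2)=2$. So neither exclusion in Theorem 1 can be removed.
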